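\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[letterpaper,margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\kk}{\mathrm{KK}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\ind}{\operatorname{Ind}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\EG}{\underline E\G}
\newcommand{\LK}{(\mathrm L_{\cK})}
\newcommand{\inv}{^{-1}}

\title{A pointwise going-down principle for \'etale groupoids\\ and its exact range of validity}
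\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mao's going-down principle tests a transformation of going-down functors for an \'etale groupoid on all proper open subgroupoids. We prove that it suffices to test the germs at the finite subgroups of the isotropy groups if and only if no strongly infinite-dimensional compactum maps to the unit space with totally disconnected fibres. This is one case of a necessary and sufficient criterion for testing along a $\sigma$-compact family of compact sets of units. Another case strengthens Mao's theorem with no condition on the unit space. As applications, we reduce the comparison of topological K-theory groups and the K\"unneth formula to finite cyclic subgroups of the isotropy groups.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\G$ be a second countable locally compact Hausdorff \'etale groupoid with unit space $X$. The Baum--Connes assembly map compares the K-theory of a crossed product $A\rtimes_r\G$ with the topological K-theory
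\[K^{top}_*(\G;A)=\varinjlim_{Z\subseteq\EG}\kk^\G_*(C_0(Z),A),\]
where $Z$ ranges over the $\G$-compact subsets of the classifying space for proper actions. A going-down principle reduces questions about such limits to small subgroupoids. Chabert, Echterhoff and Oyono-Oyono \cite{CEO} proved one for locally compact groups. Ample groupoids were treated by B\"onicke \cite{Bo} and B\"onicke--Dell'Aiera \cite{BD}, and the topological K-theory of \'etale groupoids by B\"onicke--Proietti \cite{BP}.

The following theorem of Mao covers all going-down functors $F$, whose definition is recalled in section \ref{sec:gd}. Write $F^*(\G)=\varinjlim_{Z\subseteq\EG}F^*_\G(C_0(Z))$.

\begin{thm}[{\cite[Theorem 1.2]{Mao}}]\label{mao}
Let $\Lambda:F\to F'$ be a going-down transformation for $\G$. If $\Lambda^*_\cH(C_0(\cH^{(0)}))$ is an isomorphism for every proper open subgroupoid $\cH$, then $\Lambda^*(\G):F^*(\G)\to F'^*(\G)$ is an isomorphism.
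\end{thm}

For a discrete group, the hypothesis concerns finite subgroups only. For a groupoid it involves every open subset of $X$. In particular, when $\G=X$ is a compact space, the conclusion is one of the hypotheses. We determine exactly when finite groups are enough.

Call an open subgroupoid $\Gamma\ltimes U\subseteq\G$, with $\Gamma$ a finite group acting on an open set $U\subseteq X$, a \emph{chart}. For a compact set $K\subseteq U$ fixed pointwise by $\Gamma$, define the \emph{germ}
\[F^*(\Gamma,K)=\varinjlim_{V}F^*_{\Gamma\ltimes U}(C_0(V)),\]
where $V$ shrinks through the $\Gamma$-invariant open neighborhoods of $K$ in $U$. For $K=\{x\}$ this attaches a germ to every finite subgroup $\Gamma\subseteq\G^x_x$. For the functor that defines $K^{top}_*(\G;A)$, that germ is $K_*(A_x\rtimes\Gamma)$.

\begin{thm}\label{main A}
The following are equivalent.
\begin{enumerate}
\item If a going-down transformation $\Lambda$ for $\G$ is an isomorphism on the germs at all finite subgroups of all isotropy groups, then $\Lambda^*(\G)$ is an isomorphism.
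\item The unit space satisfies condition $(\mathrm L)$: no strongly infinite-dimensional compactum admits a continuous map to $X$ with totally disconnected fibres.
\end{enumerate}
Statement (1) fails for every smaller collection of finite subgroups that is closed under conjugation and passage to subgroups.
\end{thm}

Condition $(\mathrm L)$ holds if $X$ is finite-dimensional, or a countable union of finite-dimensional subspaces, or more generally has property C (proposition \ref{property C}). It fails if $X$ contains a Hilbert cube.

Theorems \ref{mao} and \ref{main A} follow from the two extreme cases of one criterion. Call a collection $\cK$ of compact subsets of $X$ \emph{admissible} if
\begin{enumerate}
\item[(a)] closed subsets of members of $\cK$ belong to $\cK$;
\item[(b)] $r(C)\in\cK$ whenever $C$ is a compact subset of an open bisection and $s(C)\in\cK$;
\item[(c)] $\cK$ is $\sigma$-compact for the Hausdorff metric.
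\end{enumerate}
Our main theorem is the following.

\begin{thm}\label{main B}
For an admissible collection $\cK$, the following are equivalent.
\begin{enumerate}
\item If a going-down transformation $\Lambda$ for $\G$ is an isomorphism on all germs $F^*(\Gamma,K)$ with $K\in\cK$, then $\Lambda^*(\G)$ is an isomorphism.
\item Condition $\LK$ holds: there is no continuous map $p:Z\to X$ from a strongly infinite-dimensional compactum such that $p\inv(K)$ is totally disconnected for every $K\in\cK$.
\end{enumerate}
\end{thm}

Singletons give the equivalence in theorem \ref{main A}. For the collection of all compact sets, $\LK$ always holds. So for every $\G$ it suffices to test germs along trivial bundles $\Gamma\times K$ of finite isotropy subgroups, and this implies theorem \ref{mao}. Assumption (c) cannot be removed (example \ref{not sigma compact}).

For topological K-theory the groups can be taken cyclic.

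\begin{thm}\label{main C}
Let $A,B$ be separable $\G$-$C^*$-algebras and $\xi\in\kk^\G(A,B)$. Suppose that $X$ satisfies $(\mathrm L)$, and that $\xi$ induces an isomorphism $K_*(A_x\rtimes C)\to K_*(B_x\rtimes C)$ for every $x\in X$ and every finite cyclic subgroup $C\subseteq\G^x_x$. Then
\[-\otimes\xi:K^{top}_*(\G;A)\to K^{top}_*(\G;B)\]
is an isomorphism.
\end{thm}

Theorem \ref{main C} needs some condition on $X$ (remark \ref{cube}). The necessity of $(\mathrm L)$ itself is asserted only for the class of all going-down functors.

The closest earlier results on passing from points to the whole base concern spaces. Dadarlat \cite{Da} proved that a fibrewise KK-equivalence of separable nuclear continuous fields over a finite-dimensional compactum is an equivalence, and that this fails over the Hilbert cube. Lurie \cite[6.5.4, 7.2]{Lu} proved the corresponding two statements for stalks of homotopical sheaves. In finite dimensions one can argue by induction on the dimension. That induction is not available under $(\mathrm L)$, and a going-down transformation has no mapping cone to which a vanishing theorem could be applied.

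Section 2 collects facts about proper actions and going-down functors. In section 3 we turn $\LK$ into a statement about zeros of maps on products with cubes. Section 4 associates a compactly supported homology theory to a going-down functor and reduces the problem to one chart. A Milnor join takes the place of the Rips complexes of \cite{Mao}, and theorem \ref{mao} is not used. Section 5 constructs going-down functors from stable homotopy classes of homomorphisms. In section 6 we prove the theorems and give a fibrewise criterion for the K\"unneth formula.

\section*{Notations}
We put $I=[-1,1]$ and $\Sigma A=A\otimes C_0(\R)$. A compactum is a compact metrizable space, and maps between spaces are continuous. Proper $\G$-spaces are assumed second countable, locally compact and Hausdorff. Anchor maps are written $\rho$, and $\G_V=s\inv(V)$. We often omit degrees; an isomorphism of graded groups is an isomorphism in every degree.

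\section{Preliminaries}

\subsection{Proper actions}

We use the following facts from \cite[section 2.1]{Mao}. The orbit space of a proper $\G$-space is second countable, locally compact and Hausdorff, and it is compact exactly when the space is $\G$-compact. A $\G$-compact subset is closed. An equivariant map between proper $\G$-spaces is proper if its domain is $\G$-compact. We fix a model of $\EG$ that is a proper $\G$-space in our sense \cite{Tu}.

Let $\cH=\Gamma\ltimes U$ be a chart and let $V\subseteq U$ be invariant and locally closed. Then $\G_V/\Gamma:=\G_U\times_\cH V$ is a proper $\G$-space with orbit space $V/\Gamma$, and $\ind^\G_\cH C_0(V)=C_0(\G_V/\Gamma)$. If $V$ is open, this space is \emph{\'etale}, meaning that its anchor map is a local homeomorphism.

\begin{prop}[{\cite[Proposition 3.2]{BP}, \cite[Proposition 2.12]{Mao}}]\label{slice}
Let $z$ be a point of a proper $\G$-space, with stabilizer $\Gamma$. There is a chart $\cH=\Gamma\ltimes U$ whose isotropy group at $\rho(z)$ is $\Gamma$, and there are arbitrarily small $\cH$-invariant open neighborhoods $S\subseteq\rho\inv(U)$ of $z$ with $\gamma S\cap S=\emptyset$ for $\gamma\notin\cH$.
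\end{prop}

Thus $\G S\cong\G_U\times_\cH S$ maps equivariantly to $\G_U/\Gamma$. Applied to $\G_x/\Gamma$, the proposition extends any finite subgroup $\Gamma\subseteq\G^x_x$ to a chart. Two such charts agree near $x$, since two open bisections through an arrow agree near it. The germ at $\Gamma$ is therefore well defined.

\begin{lem}\label{extension}
Let $T'$ be a closed invariant subset of a proper $\G$-space $T$, and let $E$ be a proper \'etale $\G$-space. Every equivariant map $f:T'\to E$ extends equivariantly to an invariant open neighborhood of $T'$.
\end{lem}
\begin{proof}
Two equivariant maps to $E$ that agree at a point agree on an invariant neighborhood of it, since $E\to X$ is locally injective. For $z\in T'$, take $\cH$ and $S$ as above, and a local section $e$ of $E\to X$ through $f(z)$. The stabilizer of $z$ fixes $f(z)$, so $e$ is $\cH$-equivariant near $\rho(z)$. For small $S$, the formula $\gamma w\mapsto\gamma e(\rho(w))$, $w\in S$, defines an equivariant map $\G S\to E$ that agrees with $f$ at $z$.

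Hence $f$ determines a section, over $T'/\G$, of the sheaf on $T/\G$ of equivariant maps to $E$. A section of a sheaf over a closed subset of a metrizable space extends to a neighborhood \cite[II.3.3.1]{Go}.
\end{proof}

\subsection{Going-down functors}\label{sec:gd}

Let $\cH$ range over $\G$ and its proper open subgroupoids. Let $\cC(\cH)$ be the category of algebras $C_0(Z)$, with $Z$ a proper $\cH$-space, and equivariant $*$-homomorphisms.

\begin{defn}[{\cite[section 5.1]{Mao}}]
A \emph{going-down functor} is a family of contravariant functors $F^n_\cH:\cC(\cH)\to\mathrm{Ab}$, $n\in\mathbb Z$, that are finitely additive, homotopy invariant and half-exact, together with compatible natural isomorphisms
\[F^{n+1}_\cH\cong F^n_\cH\circ\Sigma,\qquad F^n_{\cH_1}\cong F^n_{\cH_2}\circ\ind_{\cH_1}^{\cH_2}\quad(\cH_1\subseteq\cH_2).\]
A \emph{going-down transformation} is a family of natural transformations commuting with these isomorphisms.
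\end{defn}

Every extension in $\cC(\cH)$ gives a long exact sequence, natural in the extension and in $F$ \cite[Lemma 5.3]{Mao}. For a chart $\Gamma\ltimes U$ and an invariant open set $V\subseteq U$, induction gives
\begin{equation}\label{germ}
F_{\Gamma\ltimes V}(C_0(V))\cong F_{\Gamma\ltimes U}(C_0(V))\cong F_\G(C_0(\G_V/\Gamma)).
\end{equation}
So the hypothesis of theorem \ref{mao} makes $\Lambda$ an isomorphism on all germs.

\section{Essential families}

\subsection{Strongly infinite-dimensional compacta}

A \emph{pair} in a compactum $Z$ consists of two disjoint closed sets $A^-,A^+$. A \emph{function for the pair} is a map $g:Z\to I$ equal to $\pm1$ on $A^\pm$. A family of pairs is \emph{inessential} on a closed set $Z'\subseteq Z$ if there are functions for its pairs with no common zero in $Z'$. Otherwise it is \emph{essential} on $Z'$. The compactum $Z$ is \emph{strongly infinite-dimensional} if some infinite sequence of pairs is essential on $Z$. Passing to zero sets gives the usual definition by partitions \cite[section 6.1]{En}.

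By Tietze's theorem, inessentiality on $Z'$ depends only on the traces of the pairs on $Z'$. By compactness, a family that is inessential on $Z'$ has a finite subfamily that is inessential on a closed neighborhood of $Z'$. A single pair is inessential on every totally disconnected closed set. If it is inessential on each of finitely many disjoint closed sets, it is inessential on their union.

\begin{lem}\label{omit}
Let $(A_n^\pm)_{n\geq1}$ be essential on $Z$. For each odd $n$, let $R_n\subseteq Z$ be a closed set on which the $n$-th pair is inessential. Then some strongly infinite-dimensional closed subset of $Z$ misses every $R_n$.
\end{lem}
\begin{proof}
For odd $n$, choose a function $g_n$ for the $n$-th pair with no zero in $R_n$, and let $Z'$ be the set of common zeros. If the even pairs were inessential on $Z'$, the whole sequence would be inessential on $Z$.
\end{proof}

A space has \emph{property C} if, for any open covers $\mathcal U_1,\mathcal U_2,\dots$, there are disjoint families $\mathcal V_n$ of open sets, refining $\mathcal U_n$, that together cover the space. Countable-dimensional metrizable spaces have property C \cite{AG}. The next statement is a special case of a theorem of Hattori and Yamada \cite{HY}.

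\begin{prop}\label{property C}
If $X$ has property C, then it satisfies $(\mathrm L)$.
\end{prop}
\begin{proof}
Let $p:Z\to X$ have totally disconnected fibres, and take a sequence of pairs in $Z$. The open sets $U$ such that the $n$-th pair is inessential on $p\inv(\overline U)$ form a cover $\mathcal U_n$ of $X$. Choose the families $\mathcal V_n$, select finitely many of their members covering $p(Z)$, and shrink these to compact sets that still cover $p(Z)$. Let $Q_n$ be the union of those coming from $\mathcal V_n$. The $n$-th pair is inessential on $p\inv(Q_n)$, and these sets cover $Z$. So the sequence is inessential.
\end{proof}

\begin{ex}
Let $\G=G\ltimes X$ for a countable group $G$, and let $\pi:X\to T$ be an equivariant map to a metrizable space satisfying $(\mathrm L)$. The compact subsets of the fibres of $\pi$ form an admissible collection $\cK$. It satisfies $\LK$, as one sees by composing with $\pi$.
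\end{ex}

\subsection{Screens}\label{sec:screens}

Fix an admissible $\cK$ and a compact set $Q\subseteq X$. Write $\{K\in\cK:K\subseteq Q\}$ as the union of compact collections $\cK_1\subseteq\cK_2\subseteq\cdots$. Compactness will be used in the following form: if a neighborhood in $Q$ is chosen for each $K\in\cK_n$, then finitely many of them suffice to contain each member of $\cK_n$ in the interior of one.

\begin{defn}
An \emph{$n$-screen} is a closed set $C\subseteq Q\times I$ such that for every $K\in\cK_n$ there is $t\in(-1,1)$ with $K\times\{t\}\subseteq\inter C$, the interior being taken in $Q\times I$. Given an $i$-screen $C_i$ for each $i\leq n$, put
\[C^{(n)}=\{(y,t)\in Q\times I^n:(y,t_i)\in C_i\text{ for some }i\leq n\}.\]
\end{defn}

The next proposition plays a role similar to that of Uspenskij's selection theorem for spaces with property C \cite{Us}. Its proof uses the method of cutting along distinct level sets from \cite{RSW,Le}.

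\begin{prop}\label{zeros}
Assume $\LK$, and let $C_n$ be an $n$-screen for each $n\geq1$. Then there are $N$ and a map $g:Q\times I^N\to I^N$ such that $g_i(y,t)=t_i$ whenever $|t_i|=1$, and $g\inv(0)\subseteq C^{(N)}$.
\end{prop}
\begin{proof}
In $Q\times I^{\mathbb N}$ consider the pairs $A_n^\pm=\{t_n=\pm1\}$ and the closed sets
\[Z_N=\{(y,t):(y,t_n)\notin\inter C_n\text{ for all }n\leq N\},\qquad Z=\textstyle\bigcap_NZ_N.\]
Suppose that functions $g_n$ for these pairs have no common zero in $Z$. By compactness, $g_1,\dots,g_N$ have no common zero in $Z_N$ for some $N$. Their restrictions to $Q\times I^N\times\{0\}$ give the required map.

It remains to exclude that the sequence is essential on $Z$. Assume that it is, and let $p:Z\to Q$ be the projection. Choose countably many real functions separating the points of $Z$. List the couples $(\varphi,J)$, with $\varphi$ one of these functions and $J$ a nonempty rational open interval, as $(\varphi_n,J_n)$ for odd $n$, each couple occurring infinitely often.

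Fix an odd $n$. There are closed sets $Q_1,\dots,Q_m\subseteq Q$ and numbers $s_j\in(-1,1)$ such that $Q_j\times\{s_j\}\subseteq\inter C_n$ and every $K\in\cK_n$ lies in some $Q_j$. The coordinate $t_n$ omits the value $s_j$ on $p\inv(Q_j)$, so the $n$-th pair is inessential there. Choose distinct $c_1,\dots,c_m\in J_n$. The $n$-th pair is then inessential on the disjoint union
\[R_n=\bigsqcup_j\ p\inv(Q_j)\cap\varphi_n\inv(c_j).\]

Lemma \ref{omit} gives a strongly infinite-dimensional compactum $Z'\subseteq Z$ that misses every $R_n$. By $\LK$, there is $K\in\cK$ such that $Z'\cap p\inv(K)$ contains a connected set $M$ with more than one point. We may assume $K\subseteq Q$. Some couple $(\varphi,J)$ satisfies $J\subseteq\varphi(M)$. Choose an odd $n$ with $(\varphi_n,J_n)=(\varphi,J)$ and $K\in\cK_n$. Then $M$ meets $R_n$, a contradiction.
\end{proof}

\subsection{Stable cohomotopy}

Stable cohomotopy was studied as a measure of dimension in \cite{Dr}. We need the following elementary fact, for which we claim no novelty.

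\begin{lem}\label{stable}
Let $(A_n^\pm)_{n\geq1}$ be essential on $Z$, let $g_n$ be functions for these pairs, and put $\partial_j=\bigcup_{n\leq j}(A_n^-\cup A_n^+)$. Then no suspension of
\[g^{(j)}=(g_1,\dots,g_j):Z/\partial_j\to I^j/\partial I^j=S^j\]
is null-homotopic.
\end{lem}
\begin{proof}
For $m>j$, the map $g^{(m)}$ factors through the $(m-j)$-fold suspension of $g^{(j)}$, by way of $z\mapsto(z,g_{j+1}(z),\dots,g_m(z))$. It therefore suffices to exclude a pointed homotopy $h_t:Z/\partial_m\to S^m$, $t\in I$, with $h_{-1}$ constant and $h_1=g^{(m)}$.

Let $\kappa:\partial I^{m+1}\to S^m$ be the homotopy equivalence that collapses all faces except $I^m\times\{1\}$. Let $f:\partial_{m+1}\to\partial I^{m+1}$ be the restriction of $(g_1,\dots,g_{m+1})$. The map $z\mapsto h_{g_{m+1}(z)}(z)$ extends $\kappa f$ to $Z$. By Borsuk's homotopy extension theorem, $f$ extends to a map $Z\to\partial I^{m+1}$. Its coordinates are functions for the first $m+1$ pairs with no common zero, a contradiction.
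\end{proof}

\section{Homology with compact supports}

In this section $\Lambda:F\to F'$ is any going-down transformation. Every construction is made for both functors and commutes with $\Lambda$.

\subsection{Pairs of \texorpdfstring{$\G$}{G}-spaces}

Call a second countable Hausdorff $\G$-space $W$ \emph{tame} if $\G C$ is a proper $\G$-space for every compact $C\subseteq W$. Proper $\G$-spaces are tame. For a tame $W$ and an invariant open set $W'\subseteq W$, put
\[F[W,W']=\varinjlim_{(Z,Z')}F_\G(C_0(Z\setminus Z')),\]
where $Z\subseteq W$ and $Z'\subseteq Z\cap W'$ are $\G$-compact. An equivariant map of $\G$-compact pairs $(Z,Z')\to(Z_1,Z_1')$ is proper and pulls $C_0(Z_1\setminus Z_1')$ back into $C_0(Z\setminus Z')$. This defines the transition maps and makes $F[-,-]$ covariant for equivariant maps of pairs. We write $F[W]=F[W,\emptyset]$, so that $F[\EG]=F(\G)$.

\begin{lem}\label{homology}
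\begin{enumerate}
\item The functor $F[-,-]$ is invariant under equivariant homotopies of pairs.
\item A triple $W''\subseteq W'\subseteq W$ has a natural long exact sequence
\[\cdots\to F[W',W'']\to F[W,W'']\to F[W,W']\to F[W',W'']\to\cdots.\]
\item For invariant open sets $W_1,W_2$, the map $F[W_1,W_1\cap W_2]\to F[W_1\cup W_2,W_2]$ is an isomorphism.
\item Directed unions of pairs of invariant open sets are sent to direct limits.
\item If $W$ is proper and $W\setminus W'$ is $\G$-compact, then $F[W,W']=\varinjlim_OF_\G(C_0(O))$, where $O$ shrinks through the invariant open neighborhoods of $W\setminus W'$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The image of $Z\times[0,1]$ is $\G$-compact, so homotopy invariance of $F_\G$ applies.

(2) Take the limit, over $\G$-compact triples, of the sequences of the extensions
\[0\to C_0(Z\setminus Z')\to C_0(Z\setminus Z'')\to C_0(Z'\setminus Z'')\to0.\]

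(3) Let $Z_i$ range over the $\G$-compact subsets of $W_i$. The pairs $(Z_1,Z_1\cap Z_2)$ are cofinal on the left. The pairs $(Z_1\cup Z_2,Z_2)$ are cofinal on the right, by the shrinking lemma in compact orbit spaces. Both have difference $Z_1\setminus Z_2$.

(4) Every $\G$-compact pair lies in one member of the union.

(5) The pairs $(Z,Z\setminus O)$ with $O\subseteq Z$ are cofinal, and their transition maps come from the inclusions $C_0(O_1)\subseteq C_0(O)$.
\end{proof}

\subsection{Reduction to charts}

\begin{prop}\label{charts}
If $\Lambda$ is an isomorphism on $F[\G_U/\Gamma]$ for every chart $\Gamma\ltimes U$, then $\Lambda(\G)$ is an isomorphism.
\end{prop}
\begin{proof}
Call a tame space $W$ good if $\Lambda$ is an isomorphism on $F[W]$. By lemma \ref{homology} and the five lemma, $W_1\cup W_2$ is good if $W_1$, $W_2$ and $W_1\cap W_2$ are. By induction and continuity, $W$ is good if it has a cover by invariant open sets all of whose finite intersections are good. By proposition \ref{slice}, a proper \'etale $\G$-space is covered by open sets of the form $\G_U/\Gamma$, and their invariant open subsets have the same form. Hence every proper \'etale $\G$-space is good.

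Let $E_1,\dots,E_m$ be proper \'etale $\G$-spaces. Their fibrewise Milnor join $W$ is the set of formal convex combinations $\sum t_ie_i$, where the $e_i\in E_i$ lie over one point of $X$. It has the coarsest topology for which the maps $t_i$, and the maps $e_i$ on the open sets $W_i=\{t_i>0\}$, are continuous. It is a second countable Hausdorff $\G$-space.

We check that $W$ is tame. Let $C\subseteq W$ be compact. Every point has a closed neighborhood $N=\{t_i\geq\epsilon,\ e_i\in L\}$ with $\epsilon>0$ and $L\subseteq E_i$ compact. Since $E_i$ is proper, the set $D$ of arrows that carry a point of $e_i(C\cap\{t_i\geq\epsilon\})$ into $L$ is compact. So $\G C\cap N=DC\cap N$ is compact, and $\G C$ is locally compact. Suppose that $w_k\to w$ and $\gamma_kw_k\to w'$. Then $t_i(w)=t_i(w')>0$ for some $i$, and properness of $E_i$ gives a convergent subsequence of $(\gamma_k)$. Thus $\G C$ is proper.

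For a nonempty set $S$ of indices, move $(t_i)$ linearly to the barycenter of $S$. This deforms $\bigcap_{i\in S}W_i$ equivariantly onto the fibre product of the $E_i$, $i\in S$, which is proper and \'etale. Hence $W$ is good.

Now let $Z\subseteq\EG$ be $\G$-compact. By proposition \ref{slice}, finitely many invariant open sets with equivariant maps $f_i$ to proper \'etale spaces $E_i$ cover $Z$. An invariant partition of unity $(\varphi_i)$ gives a map $\sum\varphi_if_i:Z\to W$ to their join. The classifying maps of the $\G$-compact subsets of $W$ are unique up to homotopy. So they define a map $F[W]\to F(\G)$, and the composite
\[F[Z]\to F[W]\to F(\G)\]
is the canonical map. Every element of $F'(\G)$ thus comes from some $F'[W]$, and so lies in the image of $\Lambda(\G)$. An element of the kernel of $\Lambda(\G)$ is represented by some $a\in F[Z]$ with $\Lambda a=0$, and $a$ vanishes in $F[W]$.
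\end{proof}

\subsection{Locally closed sets}\label{sec:locally closed}

Fix a chart $\Gamma\ltimes U$ and put $Y=U/\Gamma$. Identify open subsets of $Y\times\R^k$ with invariant open subsets of $(\G_U/\Gamma)\times\R^k$. Maps and homotopies over $Y$ lift to equivariant ones. For a locally closed set $L\subseteq Y\times\R^k$, put
\[\Phi(L)=F[W,W\setminus L],\]
where $W$ is an open set containing $L$ as a closed subset. By excision the choice of $W$ does not matter. Define $\Phi'$ from $F'$ in the same way. Note that $\Phi(Y)=F[\G_U/\Gamma]$.

Inclusions of pairs give restriction maps $a\mapsto a|_{L'}$ to closed subsets of $L$, and extension maps $\ext$ from open subsets. For $L'$ closed in $L$, the triple $(W,W\setminus L',W\setminus L)$ gives an exact sequence
\begin{equation}\label{les}
\cdots\to\Phi(L\setminus L')\xrightarrow{\ext}\Phi(L)\to\Phi(L')\xrightarrow{\partial}\Phi(L\setminus L')\to\cdots.
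\end{equation}
If $L_1\subseteq L$ and $L_1'\subseteq L_1\cap L'$ are closed, then \eqref{les} maps to the sequence of $(L_1,L_1')$. On $\Phi(L\setminus L')$ this map is restriction to $L_1\setminus L'$ followed by extension to $L_1\setminus L_1'$. Finite topological disjoint unions are sent to direct sums. By lemma \ref{homology}(4), directed intersections of closed subsets of $L$, and directed unions of open subsets of $L$, are sent to direct limits.

\begin{lem}\label{suspension}
For each compact interval $J$, possibly a point, there is an isomorphism $\sigma:\Phi(L)\to\Phi(L\times J)$ of degree $-1$. It commutes with restriction and extension in $L$, and with restriction to subintervals of $J$.
\end{lem}
\begin{proof}
Let $J=[a,b]$, $W'=W\setminus L$, $W_-=(W'\times\R)\cup(W\times(-\infty,a))$ and $W_+=W\times(b,\infty)$. Decreasing the last coordinate deforms $W\times\R$ into $W_-$ and preserves $W_-$, so $F[W\times\R,W_-]=0$. The boundary map of a triple, excision and projection now give isomorphisms
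\[\Phi(L\times J)=F[W\times\R,W_-\cup W_+]\cong F[W_-\cup W_+,W_-]\cong F[W_+,W'\times(b,\infty)]\cong F[W,W'].\]
Each is natural for the stated inclusions.
\end{proof}

Call $L$ \emph{regular} if $\Lambda$ is an isomorphism on $\Phi(L_1)$ for every locally closed $L_1\subseteq L$.

\begin{lem}\label{regular}
\begin{enumerate}
\item If $L'$ is closed in $L$, and $L'$ and $L\setminus L'$ are regular, then $L$ is regular.
\item If every point of $L$ has a regular neighborhood in $L$, then $L$ is regular.
\item Let $K\subseteq Y$ be compact. If $\Lambda$ is an isomorphism on $\Phi(K')$ for all closed $K'\subseteq K$, then $K\times I^n$ is regular for all $n\geq0$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from \eqref{les} and the five lemma. It shows that finite unions of regular open subsets of $L$ are regular, and continuity gives (2).

For (3), lemma \ref{suspension} shows that $\Lambda$ is an isomorphism on the products $K'\times J_1\times\dots\times J_n$. These sets are stable under intersection. If $\Lambda$ is an isomorphism on compact sets $L_1$, $L_2$ and $L_1\cap L_2$, then by \eqref{les} it is one on $L_2\setminus L_1$ and on $L_1\cup L_2$. So it is an isomorphism on finite unions of products. Every compact subset of $K\times I^n$ is a directed intersection of such unions, and every locally closed subset is a difference of two nested compact subsets.
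\end{proof}

\section{Representable going-down functors}

This section supplies the functors that show the necessity of $\LK$. A morphism $C_0(Z)\to C_0(T)$ in $\cC(\G)$ is the same as an invariant open set $O\subseteq T$ together with a proper equivariant map $f:O\to Z$.

\subsection{A stable category}

The Spanier--Whitehead category of separable $\G$-$C^*$-algebras has objects $\Sigma^nA$, $n\in\mathbb Z$. Its morphisms are the groups $\varinjlim_k[\Sigma^{k+m}A,\Sigma^{k+n}B]$ of stable homotopy classes of equivariant $*$-homomorphisms. It is triangulated by the mapping cone triangles; see \cite[Theorem A.5.3]{De} and \cite[section 1.1]{BP}.

The category $\cC(\G)$ is closed under mapping cones. Indeed, the cone of a morphism as above has spectrum $Z\cup(T\times(0,1))$. The invariant open sets $T\times(0,1)$ and $Z\cup(O\times(0,1))$ map equivariantly to $T$ and to $Z$, so they are proper. If $w_k\to w$ and $\gamma_kw_k\to w'$ in the spectrum, then $w$ and $w'$ have the same cone parameter. They therefore lie together in one of these two sets, and $(\gamma_k)$ has a convergent subsequence.

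The objects $\Sigma^nA$ with $A\in\cC(\G)$ thus form an essentially small triangulated subcategory $\SW$. For a surjection $q$ in $\cC(\G)$, let $e_q:\ker q\to C_q$ be the canonical map to its mapping cone. Let $\mathcal N$ be the thick subcategory generated by the cones of all $e_q$, and let $\cT=\SW/\mathcal N$ be the Verdier quotient \cite[chapter 2]{Ne}. Extensions give exact triangles in $\cT$. Hence, for every sequence $D_0\to D_1\to\cdots$ in $\SW$, the formula
\begin{equation}\label{represented}
F^n_\cH(A)=\varinjlim_j\cT(\Sigma^n\ind_\cH^\G A,D_j)
\end{equation}
defines a going-down functor. Here we use that induction preserves homotopies, suspensions and extensions, and can be carried out in stages.

Let $\pi(\Sigma^nC_0(T))=\varinjlim_k[C_0(\R^k),\Sigma^{k+n}C_0(T/\G)]$. This is the stable cohomotopy of the one-point compactification of $T/\G$. Passage to orbit spaces is a functor on $\cC(\G)$ that preserves homotopies, suspensions, cones and extensions. Stable cohomotopy is half-exact on pairs of compacta, by Borsuk's theorem. A homotopy invariant half-exact functor inverts every $e_q$, by the argument of \cite[Proposition 21.4.1]{Bl}. So $\pi$ is a homological functor that descends to $\cT$. For a $\G$-compact $T$, let $1_T\in\pi(C_0(T))$ be the class of the unital map $\mathbb C\to C(T/\G)$.

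\begin{lem}\label{nonzero}
Suppose that $D_0=C_0(T)$ with $T$ $\G$-compact, and that $1_T$ has nonzero image in every $\pi(D_j)$. Then the functor \eqref{represented} satisfies $F^0(\G)\neq0$.
\end{lem}
\begin{proof}
For $\G$-compact $Z\subseteq\EG$, send $\phi\in\cT(C_0(Z),D_j)$ to $\phi_*(1_Z)$. These maps are compatible, and define a homomorphism $F^0(\G)\to\varinjlim_j\pi(D_j)$. A classifying map $T\to Z\subseteq\EG$ gives an element of $F^0(\G)$ that is sent to the class of $1_T$.
\end{proof}

\subsection{Computation of germs}

Fix a chart $\Gamma\ltimes U$ and a compact set $K\subseteq U$ of fixed points. Define a homological functor on $\SW$ by
\[\Pi(D)=\varinjlim_{V\supseteq K}\SW(C_0(\G_V/\Gamma),D).\]
Its elements are represented by morphisms defined on $C_0((\G_V/\Gamma)\times\R^k)$. Let $\B\subseteq\R^k$ be the open unit ball. For an invariant open neighborhood $V'$ of $K$ with compact closure in $V$, put
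\[P_{V'}=(\G_{V'}/\Gamma)\times\B,\qquad \overline P_{V'}=(\G_{\overline{V'}}/\Gamma)\times\overline\B.\]
The inclusion $C_0(\B)\to C_0(\R^k)$ is a homotopy equivalence. So an element is determined by the restriction of a representative to $C_0(P_{V'})$.

\begin{lem}\label{germs in SW}
We have $\Pi(D)=\varinjlim_V\cT(C_0(\G_V/\Gamma),D)$. Consequently the functor \eqref{represented} has germs $F^n(\Gamma,K)=\varinjlim_j\Pi(\Sigma^{-n}D_j)$.
\end{lem}
\begin{proof}
It suffices to show that each $\Pi\circ\Sigma^n$ is half-exact on $\cC(\G)$. Then these functors invert every $e_q$, so $\Pi$ vanishes on $\mathcal N$. Since $\cT(-,D)=\varinjlim\SW(-,D')$, the limit being over the morphisms $D\to D'$ with cone in $\mathcal N$, the lemma follows by exchanging two limits.

After suspending and shrinking $V$, we are given a morphism $\phi:C_0((\G_V/\Gamma)\times\R^k)\to C_0(Z)$ whose restriction to a closed invariant set $Z'\subseteq Z$ is null-homotopic. We must deform $\phi|_{C_0(P_{V'})}$ into $C_0(Z\setminus Z')$. Put
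\[T=Z\times[0,1],\qquad T'=(Z\times\{0\})\cup(Z'\times[0,1]).\]
Together, $\phi$ and the null-homotopy form a morphism $\psi$ into $C_0(T')$. It is given by an open set $O\subseteq T'$ and a proper map $f:O\to(\G_V/\Gamma)\times\R^k$.

Apply lemma \ref{extension} in $T\setminus(T'\setminus O)$, and Tietze's theorem in its orbit space. They extend $f$ to an equivariant map $\tilde f$ on an invariant open set $\tilde O\subseteq T$ with $\tilde O\cap T'=O$. The set $f\inv(\overline P_{V'})$ is $\G$-compact. Choose a $\G$-compact neighborhood $L\subseteq\tilde O$ of it. The closed invariant set $\partial L\cap\tilde f\inv(\overline P_{V'})$ misses $T'$, so it misses some closed invariant neighborhood $N$ of $T'$.

For $h\in C_0(P_{V'})$, define $\tilde\psi(h)$ to be $h\circ\tilde f$ on $N\cap L$, and $0$ on $N\setminus\inter L$. The two definitions agree on $N\cap\partial L$, and $\tilde f|_L$ is proper. Thus $\tilde\psi:C_0(P_{V'})\to C_0(N)$ is a morphism lifting $\psi|_{C_0(P_{V'})}$.

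Finally choose an invariant function $u:Z\to[0,1]$ that equals $1$ on $Z'$ and vanishes outside $\{z:\{z\}\times[0,1]\subseteq\inter N\}$. The proper map $(z,t)\mapsto(z,tu(z))$ sends $T$ into $N$ and fixes $T'$. Pulling $\tilde\psi$ back along it gives the required homotopy.
\end{proof}

\begin{lem}\label{support}
For every $a\in\Pi(\Sigma^nC_0(T))$ there are $l\geq0$ and a $\G$-compact set $T_0\subseteq T\times\R^l$ with the following properties.
\begin{enumerate}
\item There is an equivariant map $T_0\to\G_K/\Gamma$.
\item If $T_1\subseteq T$ is invariant and open, and $T_0\subseteq T_1\times\R^l$, then $a$ comes from $\Pi(\Sigma^nC_0(T_1))$.
\end{enumerate}
\end{lem}
\begin{proof}
Represent $a$ by a proper equivariant map $f:O\to(\G_V/\Gamma)\times\R^k$, with $O$ open in $T\times\R^l$. Put $T_0=f\inv((\G_K/\Gamma)\times\overline\B)$. This is the directed intersection of the $\G$-compact sets $f\inv(\overline P_{V'})$, so one of them lies in $T_1\times\R^l$. For that $V'$, the restriction of the representative to $C_0(P_{V'})$ takes values in $C_0(T_1\times\R^l)$.
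\end{proof}

\section{Going-down principle and applications}

\subsection{Sufficiency}

Assume $\LK$, and let $\Lambda$ be an isomorphism on all germs with $K\in\cK$. Fix a chart $\Gamma\ltimes U$ and use the notation of section \ref{sec:locally closed}.

Call a compact set $Q\subseteq U$ \emph{small} if some subgroup $\Gamma_0\subseteq\Gamma$ fixes $Q$ pointwise and $\gamma Q\cap Q=\emptyset$ for $\gamma\notin\Gamma_0$. Fix a small $Q$ and identify it with its image in $Y$. Let $K\subseteq Q$ be compact. Sufficiently small $\Gamma_0$-invariant neighborhoods $V$ of $K$ satisfy $\G_{\Gamma V}/\Gamma=\G_V/\Gamma_0$. Hence lemma \ref{homology}(5) and \eqref{germ} give $\Phi(K)=F(\Gamma_0,K)$. By lemma \ref{regular}(3),
\begin{equation}\label{fibres}
K\times I^n\text{ is regular for every }K\in\cK\text{ contained in }Q.
\end{equation}

Choose the collections $\cK_n$ as in section \ref{sec:screens}. For a locally closed $L\subseteq Q\times I^{n-1}$ and an $n$-screen $C$, put
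\[L_C=\{(y,t,t_n)\in L\times I:(y,t_n)\in C\}.\]
This set is closed in $L\times I$, and equals $L\times I$ for the screen $C=Q\times I$.

\begin{lem}\label{refine}
Let $C$ be an $n$-screen.
\begin{enumerate}
\item If $u\in\Phi(L_C)$ and $\Lambda u=0$, then $u|_{L_{C'}}=0$ for some $n$-screen $C'\subseteq C$.
\item If $v\in\Phi'(L_C)$, then $v|_{L_{C'}}$ lies in the image of $\Lambda$ for some $n$-screen $C'\subseteq C$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $K\in\cK_n$. By \eqref{fibres}, $\Lambda$ is an isomorphism on the part of $L_C$ over $K$. By continuity, $K$ has a closed neighborhood $Q_K$ in $Q$ over which $u$ vanishes, respectively over which $v$ lies in the image of $\Lambda$. Shrink $Q_K$ so that $Q_K\times J_K\subseteq C$ for some nondegenerate compact interval $J_K$.

Choose $K_1,\dots,K_m$ such that every member of $\cK_n$ lies in the interior of some $Q_{K_j}$. Shrink the $J_{K_j}$ to pairwise disjoint nondegenerate intervals. Then $C'=\bigsqcup_jQ_{K_j}\times J_{K_j}$ is an $n$-screen. The set $L_{C'}$ is a finite disjoint union of closed pieces, and the assertion holds on each piece.
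\end{proof}

\begin{prop}\label{small}
The map $\Lambda:\Phi(Q)\to\Phi'(Q)$ is an isomorphism.
\end{prop}
\begin{proof}
\emph{Step 1: a retraction.} Let $C_n$ be an $n$-screen for each $n$. We claim that for some $N$ the maps
\begin{equation}\label{split}
\Phi(Q)\to\Phi(C^{(N)}),\qquad \Phi'(Q)\to\Phi'(C^{(N)}),\qquad a\mapsto(\sigma^Na)|_{C^{(N)}},
\end{equation}
have left inverses commuting with $\Lambda$.

Take $N$ and $g$ from proposition \ref{zeros}. By Tietze's theorem, extend each $g_i$ to a real function on $Y\times\R^N$ that equals $t_i$ wherever $|t_i|\geq1$. Put $\hat g(y,t)=(y,g(y,t))$. Then $\hat g\inv(Q\times\{0\})\subseteq C^{(N)}$, so $\hat g$ induces
\[\hat g_*:\Phi(C^{(N)})\to\Phi(Q\times\{0\}).\]
The linear homotopy from the identity to $\hat g$ carries the complement of $Q\times I^N$ into the complement of $Q\times\{0\}$. Hence $\hat g_*((\sigma^Na)|_{C^{(N)}})=(\sigma^Na)|_{Q\times\{0\}}$. By lemma \ref{suspension}, the right side is an isomorphism as a function of $a$. This proves the claim.

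In the next two steps we construct the screens inductively, starting from $C^{(0)}=\emptyset$. We write $W^{(n)}=(Q\times I^n)\setminus C^{(n)}$, and at stage $n$ we put $L=W^{(n-1)}$.

\emph{Step 2: injectivity.} Let $a\in\Phi(Q)$ with $\Lambda a=0$. We construct screens $C_n$ and elements $a_n\in\Phi(W^{(n)})$ with $\Lambda a_n=0$ and $\ext(a_n)=\sigma^na$ in $\Phi(Q\times I^n)$. Put $a_0=a$.

By lemma \ref{refine}(1), $\sigma a_{n-1}\in\Phi(L\times I)$ vanishes on $L_C$ for some $n$-screen $C$. So $\sigma a_{n-1}=\ext(b)$ with $b\in\Phi((L\times I)\setminus L_C)$. Since $\ext(\Lambda b)=0$, we have $\Lambda b=\partial v$ with $v\in\Phi'(L_C)$. Lemma \ref{refine}(2) gives an $n$-screen $C_n\subseteq C$ and $u\in\Phi(L_{C_n})$ with $v|_{L_{C_n}}=\Lambda u$. Now $W^{(n)}=(L\times I)\setminus L_{C_n}$, and we put
\[a_n=\ext(b)-\partial u\in\Phi(W^{(n)}).\]
Naturality of \eqref{les} gives $\Lambda a_n=0$. The extension of $a_n$ to $L\times I$ is $\sigma a_{n-1}$, so its extension to $Q\times I^n$ is $\sigma^na$.

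It follows that $(\sigma^na)|_{C^{(n)}}=0$ for all $n$. By step 1, $a=0$.

\emph{Step 3: surjectivity.} Let $c\in\Phi'(Q)$. We construct screens $C_n$ and elements $b_n\in\Phi(C^{(n)})$ with $\Lambda b_n=(\sigma^nc)|_{C^{(n)}}$. Put $b_0=0$.

Let $D=C^{(n-1)}\times I$, whose complement in $Q\times I^n$ is $L\times I$. The element $\Lambda\sigma b_{n-1}$ is the restriction of $\sigma^nc$ to $D$. Hence $\partial\sigma b_{n-1}\in\Phi(L\times I)$ lies in the kernel of $\Lambda$. By lemma \ref{refine}(1) it vanishes on $L_C$ for some $n$-screen $C$. The sequence \eqref{les} for $D\subseteq D\cup L_C$ gives $b\in\Phi(D\cup L_C)$ with $b|_D=\sigma b_{n-1}$. The same sequence for $\Phi'$ gives $v\in\Phi'(L_C)$ with
\[(\sigma^nc)|_{D\cup L_C}-\Lambda b=\ext(v).\]
Choose $C_n\subseteq C$ and $u$ with $v|_{L_{C_n}}=\Lambda u$, by lemma \ref{refine}(2). Since $C^{(n)}=D\cup L_{C_n}$, we can take $b_n=b|_{C^{(n)}}+\ext(u)$.

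Applying the left inverse of \eqref{split} to $b_N$ gives a preimage of $c$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main B}, $(2)\Rightarrow(1)$]
Closed subsets of small sets are small. So small sets are regular, by proposition \ref{small} and lemma \ref{regular}(3).

Let $U_m\subseteq U$ be the set of points whose stabilizer in $\Gamma$ has order $m$. The sets $\bigcup_{k\geq m}U_k$ are closed. Near a point of $U_m$, all stabilizers are contained in the stabilizer of that point, and on $U_m$ they are equal to it. Thus every point of $U_m$ has a small neighborhood in $U_m$, and $U_m/\Gamma$ is regular by lemma \ref{regular}(2). By lemma \ref{regular}(1), $Y$ is regular. In particular $\Lambda$ is an isomorphism on $\Phi(Y)=F[\G_U/\Gamma]$. The chart was arbitrary, so proposition \ref{charts} applies.
\end{proof}

\subsection{Necessity}

The following construction is in the spirit of Lurie's sheaf with zero stalks on the Hilbert cube \cite[6.5.4]{Lu}.

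\begin{prop}\label{counterexample}
Let $\cK$ satisfy (a) and (b). Let $p:Z\to X$ be a map from a compactum with an essential sequence $(A_n^\pm)_{n\geq1}$. Suppose that every tail $(A_n^\pm)_{n>j}$ is inessential on $p\inv(K)$ for every $K\in\cK$. Then there is a going-down functor $F$ with $F^0(\G)\neq0$ whose germs $F^*(\Gamma,K)$ vanish for all $K\in\cK$.
\end{prop}
\begin{proof}
Choose $g_n$ and $\partial_j$ as in lemma \ref{stable}, and put $M_j=Z\setminus\partial_j$. For $m>j$, identify $\Sigma^{m-j}C_0(M_j)$ with $C_0(M_j\times(-1,1)^{m-j})$, and extend its elements by zero to $M_j\times\R^{m-j}$. Define $C_0(X)$-linear homomorphisms
\[\theta_{j,m}:\Sigma^{m-j}C_0(M_j)\to C_0(M_m),\qquad\theta_{j,m}(h)(z)=h(z,g_{j+1}(z),\dots,g_m(z)).\]
They make the objects
\[D_j=\Sigma^{-j}\ind_X^\G C_0(M_j)=\Sigma^{-j}C_0(\G\times_XM_j)\]
into a sequence in $\SW$. Let $F$ be the functor \eqref{represented}. The space $T=\G\times_XZ$ is $\G$-compact, and the image of $1_T$ in $\pi(D_j)$ is, up to sign, the stable class of $g^{(j)}$. Lemmas \ref{stable} and \ref{nonzero} give $F^0(\G)\neq0$.

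Now fix a germ with $K\in\cK$, and let $a\in\Pi(\Sigma^nD_j)$. By lemma \ref{germs in SW}, we must show that $a$ vanishes in some $\Pi(\Sigma^nD_m)$. The set $T_0$ of lemma \ref{support} has the form $\G\times_XR$ with $R\subseteq M_j\times\R^l$ compact. Since $T_0$ maps equivariantly to $\G_K/\Gamma$, the image of $R$ in $X$ lies in $r(C)$ for some compact $C\subseteq\G_K$.

By (a) and (b), $r(C)$ is a finite union of members of $\cK$. Apply the hypothesis to these members in turn, using consecutive finite blocks of indices. This gives $m>j$ and functions $g'=(g'_{j+1},\dots,g'_m)$ for the corresponding pairs with no common zero over $r(C)$. They have no common zero in $p\inv(\overline O)$ for some open neighborhood $O$ of $r(C)$ in $X$. Put $M=M_j\cap p\inv(O)$. By lemma \ref{support}, $a$ comes from $\Pi(\Sigma^{n-j}\ind_X^\G C_0(M))$.

It remains to see that $\theta_{j,m}$ is null-homotopic on $\Sigma^{m-j}C_0(M)$. In its definition, deform $(g_{j+1},\dots,g_m)$ linearly to $g'$, and then to $\lambda g'$ with $\lambda\geq1$ large. On $M\setminus M_m$ some coordinate has modulus at least $1$ throughout. So this is a homotopy of $C_0(X)$-linear homomorphisms into $C_0(M_m)$. It ends at zero, because $g'$ is bounded away from $0$ on $p\inv(\overline O)$.
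\end{proof}

\begin{proof}[Proof of theorem \ref{main B}, $(1)\Rightarrow(2)$]
Suppose that $p:Z\to X$ violates $\LK$. Every pair in $Z$ is inessential on each of the totally disconnected sets $p\inv(K)$, so proposition \ref{counterexample} applies. The resulting transformation $F\to0$ contradicts (1).
\end{proof}

\begin{proof}[Proof of theorem \ref{main A}]
The sets with at most one point form an admissible collection, which gives the equivalence. Suppose that a collection of finite subgroups, closed under conjugation and subgroups, omits $\Gamma_0\subseteq\G^{x_0}_{x_0}$. Take the constant sequence $D_j=C_0(\G_{x_0}/\Gamma_0)$ in \eqref{represented}. Its orbit space is a point, so $F^0(\G)\neq0$ by lemma \ref{nonzero}.

Let $\Gamma\subseteq\G^x_x$ belong to the collection. Then $\Gamma_0$ is not conjugate to a subgroup of $\Gamma$, so there is no equivariant map $\G_{x_0}/\Gamma_0\to\G_x/\Gamma$. Hence the set $T_0$ in lemma \ref{support} is always empty. Taking $T_1=\emptyset$ there shows, by lemma \ref{germs in SW}, that the germ at $\Gamma$ vanishes.
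\end{proof}

\begin{ex}\label{not sigma compact}
Theorem \ref{main B} is false without (c). Let $\G=X=I^{\mathbb N}$ and $X_n=I^n\times\{0\}$. Let $\cK$ consist of the compact sets that lie in some $X_n$, together with those that miss every $X_n$. It satisfies (a) and (b).

Suppose that $p:Z\to X$ violates $\LK$. Apply lemma \ref{omit} to the totally disconnected sets $R_n=p\inv(X_n)$. It gives a strongly infinite-dimensional $Z'$ with $p(Z')\in\cK$. Then $Z'$ is totally disconnected, which is absurd. So $\LK$ holds.

On the other hand, the pairs $\{t_n=\pm1\}$ are essential on $X$, by Brouwer's theorem. If $K\subseteq X_n$, then $K$ misses all pairs after the $n$-th. If $K$ misses $X_j$, then the functions $t_n$, $n>j$, have no common zero in $K$. Thus all tails are inessential on every $K\in\cK$. Proposition \ref{counterexample}, with $p$ the identity, shows that statement (1) fails.
\end{ex}

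\subsection{Topological K-theory}

For a separable $\G$-$C^*$-algebra $A$, the groups $\kk^\cH_*(-,A|_\cH)$ form a going-down functor, and the product with $\xi\in\kk^\G(A,B)$ is a going-down transformation \cite[Proposition 5.15]{Mao}.

\begin{lem}\label{K germs}
The germ of this functor at $(\Gamma,K)$ is $K_*(A|_K\rtimes\Gamma)$. On it, $\xi$ acts through its restriction to $\kk^\Gamma(A|_K,B|_K)$.
\end{lem}
\begin{proof}
By \eqref{germ}, the germ is the limit of the groups $\kk_*^{\Gamma\ltimes V}(C_0(V),A|_V)$ under restriction. Open and compact invariant neighborhoods of $K$ interlace, so we may let $V$ be compact. The group is then $\kk_*^\Gamma(\mathbb C,A|_V)$, which is $K_*(A|_V\rtimes\Gamma)$ by the Green--Julg theorem. These identifications respect the product with $\xi$. Finally, $A|_K=\varinjlim_VA|_V$ and K-theory is continuous.
\end{proof}

Detection on cyclic subgroups is known in several forms; see \cite{MM,AK}. We recall the usual Euler class argument.

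\begin{lem}\label{cyclic}
Let $\Gamma$ be a finite group. A morphism in $\kk^\Gamma$ that induces isomorphisms on $K_*^C$ for all cyclic $C\subseteq\Gamma$ induces an isomorphism on $K_*^\Gamma$.
\end{lem}
\begin{proof}
Let $N$ be its cone in the triangulated category $\kk^\Gamma$ \cite{MN}. By induction, we may assume that $\Gamma$ is not cyclic and that $K_*^{\Gamma'}(N)=0$ for all proper subgroups $\Gamma'$. Let $V$ be the complement of the constants in the complex regular representation. Its unit sphere $S(V)$ is a finite $\Gamma$-CW complex with proper stabilizers, so $K_*^\Gamma(N\otimes C(S(V)))=0$. By equivariant Bott periodicity, the Euler class $\lambda_{-1}(V)\in R(\Gamma)$ acts invertibly on $K_*^\Gamma(N)$.

The character of this class at $\gamma$ is $\det(1-\gamma|_V)$. It vanishes, because the proper subgroup $\langle\gamma\rangle$ fixes a nonzero vector of $V$. Thus $\lambda_{-1}(V)=0$, and $K_*^\Gamma(N)=0$.
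\end{proof}

\begin{proof}[Proof of theorem \ref{main C}]
By lemmas \ref{K germs} and \ref{cyclic}, the product with $\xi$ is an isomorphism on the germs at all finite subgroups. Apply theorem \ref{main A}.
\end{proof}

The same proof works for any admissible $\cK$ satisfying $\LK$, with the groups $K_*(A|_K\rtimes C)$ in place of $K_*(A_x\rtimes C)$. In particular, for an arbitrary unit space it suffices to test charts $C\ltimes U$ with $C$ cyclic, along their compact sets of fixed points.

\begin{rem}\label{cube}
The conclusion of theorem \ref{main C} can fail for every $\G$ whose unit space contains a Hilbert cube. Dadarlat \cite[section 3]{Da} constructed a separable continuous field $D$ over that cube with all fibres $\mathcal O_2$ and $K_0(D)\neq0$. Let $A=\ind_X^\G D$. For finite $\Gamma\subseteq\G^x_x$, the algebra $A_x\rtimes\Gamma$ is Morita equivalent to a direct sum of copies of $\mathcal O_2$, so its K-theory vanishes. But $A$ is proper, so its assembly map is an isomorphism \cite{BP}, and $K^{top}_0(\G;A)\cong K_0(A\rtimes_r\G)\cong K_0(D)$.
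\end{rem}

\subsection{K\"unneth formula}

A separable $C^*$-algebra $D$ satisfies the K\"unneth formula if $K_*(D)\otimes K_*(B)\to K_*(D\otimes B)$ is an isomorphism for every separable $B$ with free K-theory. Tensor products of algebras are minimal. A separable exact $\G$-$C^*$-algebra $A$ satisfies the $\G$-K\"unneth formula if the same holds for
\[\alpha_\G:K^{top}_*(\G;A)\otimes K_*(B)\to K^{top}_*(\G;A\otimes B).\]
See \cite{CEO,BD} for the equivalent short exact sequences. In \cite[section 5.5]{Mao} the $\G$-K\"unneth formula is deduced from the K\"unneth formula for $A|_\cH\rtimes\cH$, for all proper open $\cH$.

\begin{corr}
Suppose that $X$ satisfies $(\mathrm L)$, and let $A$ be a separable exact $\G$-$C^*$-algebra. If $A_x\rtimes C$ satisfies the K\"unneth formula for every $x\in X$ and every finite cyclic $C\subseteq\G^x_x$, then $A$ satisfies the $\G$-K\"unneth formula.
\end{corr}
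\begin{proof}
Let $K_*(B)$ be free. By \cite[section 5.5]{Mao}, $\alpha_\G$ comes from a going-down transformation
\[\kk_*^\cH(-,A|_\cH)\otimes K_*(B)\to\kk_*^\cH(-,A|_\cH\otimes B).\]
Exact algebras are locally reflexive, so $(A\otimes B)_x=A_x\otimes B$. By lemma \ref{K germs}, the map on germs at $\Gamma\subseteq\G^x_x$ is the K\"unneth map of $A_x\rtimes\Gamma$ and $B$.

Choose a countable direct sum $B_0$ of copies of $\mathbb C$ and $C_0(\R)$, and a class $\eta\in\kk(B_0,B)$ inducing an isomorphism on K-theory. The K\"unneth map for $B_0$ is always an isomorphism. So the map on germs is identified with the map induced by $1\otimes\eta\in\kk^\Gamma(A_x\otimes B_0,A_x\otimes B)$. It is an isomorphism for cyclic groups by hypothesis, and for all $\Gamma$ by lemma \ref{cyclic}. Theorem \ref{main A} completes the proof.
\end{proof}

\end{document}
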